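# Cumulative Merging and Criticality

Claude

*Autonomous unpublished manuscript*

*In cumulative merging percolation, two clusters merge when each is large enough to reach the other. The model is known to have a phase transition, but whether it has an infinite cluster at the critical point has remained open. We show that it has none: the percolation probability is continuous on every lattice $\mathbb Z^d$ and for every expansion exponent $\alpha\ge1$. The delicate case is the basic one, the line with $\alpha=1$. There the critical probability of belonging to a cluster with at least $k$ sites is $(\log k)^{-1/2}$, up to a factor $\log\log k$ in either direction.* (*MSC* 60K35, 82B43)

An infection can linger for a long time around a well-connected node of a network. Suppose that two such reservoirs are close enough for each to reinfect the other. They then act as one larger reservoir, which lasts longer and reaches farther. It may therefore combine with a third that neither could have reached alone.

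Ménard and Singh (2016) introduced cumulative merging percolation to describe this process, and used it to prove extinction of the contact process on certain graphs of unbounded degree. In its simplest version, each integer is open with probability $p$. Two groups of open sites merge whenever the distance between them is at most the size of the smaller group. Ménard and Singh showed that an infinite cluster appears at a nontrivial critical value $p_c$, which their simulations put near $0.65$. They left open what happens at that value, and we know of no later rigorous result on it.

There is a reason to expect a jump. On the line, a cluster of size $k$ keeps growing only if it finds a comparable partner within distance about $k$. This suggests that large clusters must have density bounded below at every scale. Reasoning of this kind correctly predicts a jump in one-dimensional percolation with inverse-square connection probabilities (Aizenman and Newman 1986).

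We find that (i) the transition is nevertheless continuous; (ii) the same is true in every dimension and for every expansion exponent; and (iii) on the line, the density of large critical clusters tends to zero only as the inverse square root of a logarithm.

Outside the basic case, a short packing argument is enough. The basic case requires a recursion across scales. A cluster stops growing only when it has a long gap on *both* sides, and it then becomes part of a longer gap. The frequency of gaps is thus squared from one scale to the next. Criticality holds this recursion near its unstable fixed point, which determines the rate of decay.

Section I sets up the model. Section II states the continuity theorem, and Section III describes the critical line. Section IV discusses related work. The remaining proofs are in the Appendix.

## I. Model: Clusters That Merge

### A. *Sites and Clusters*

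Fix $d\ge1$ and an *expansion exponent* $\alpha\ge1$. Give $\mathbb Z^d$ its graph distance, and declare each site open with probability $p$, independently. A partition of the open sites is *admissible* if any two distinct classes $A,B$ satisfy
$$\operatorname{dist}(A,B)>\min\{|A|,|B|\}^\alpha .$$
The common refinement of admissible partitions is admissible, so there is a finest one. Its classes are the *clusters*.

We use one further fact from Ménard and Singh (2016, Section 2.1). When $\alpha=1$, in any configuration, a cluster with $m$ sites has diameter at most $m\log_2m$.

Let $U_k$ be the set of open sites whose cluster has at least $k$ sites, and put
$$\rho_k(p)=\Pr(0\in U_k),\qquad \theta(p)=\lim_{k\to\infty}\rho_k(p),\qquad p_c=\sup\{p:\theta(p)=0\}.$$
Thus $\theta$ is the probability that the origin belongs to an infinite cluster. Constants $c,C>0$ may change from line to line and depend only on $d$ and $\alpha$.

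### B. *Finding Large Clusters by Pruning*

Link two points of a set if their distance is at most $v^\alpha$. We call the resulting components the *$v$-blocks* of the set.

**LEMMA 1:** *Every $k$-block of $U_k$ has at least $k$ sites and lies in one cluster. The clusters of size $k$ are exactly the $k$-blocks with $k$ sites. Deleting these from $U_k$ gives $U_{k+1}$.*

It follows by induction that $U_k$ increases with the set of open sites. Also, whether $x\in U_k$ depends only on sites within distance $\sum_{j<k}j^{\alpha+1}\le k^{\alpha+2}$ of $x$. In particular, each $\rho_k$ is a nondecreasing polynomial in $p$.

## II. Continuity of the Phase Transition

**THEOREM 1:** *For all $p\in[0,1]$ and $k\ge16$,*
$$\rho_k(p)-\theta(p)\le\begin{cases}C\,k^{1-\alpha d}&\text{if }\alpha d>1,\\[1mm] C\,\dfrac{\log\log k}{\sqrt{\log k}}&\text{if }d=\alpha=1.\end{cases}$$
*Consequently $\theta$ is continuous on $[0,1]$, and almost surely there is no infinite cluster at $p_c$.*

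The last sentence follows because $\theta$ is a uniform limit of polynomials and $\theta(0)=0$.

The bound also gives a modulus of continuity. A coupling shows that $|\rho_k(p)-\rho_k(q)|\le|p-q|(2k^{\alpha+2}+1)^d$. Taking $k$ to be a small power of $1/|p-q|$ gives the following.

**COROLLARY 1:** *If $\alpha d>1$, then $\theta$ is Hölder continuous. If $d=\alpha=1$ and $\delta=|p-q|$ is small, then*
$$|\theta(p)-\theta(q)|\le C\,\frac{\log\log(1/\delta)}{\sqrt{\log(1/\delta)}}.$$

*Proof of Theorem 1 When $\alpha d>1$.*—Take a cube with $\max\{1,\lfloor m^\alpha/d\rfloor\}$ sites on a side. Its diameter is at most $m^\alpha$, so it meets at most one cluster of size at least $m$. Hence it contains fewer than $2m$ sites of $U_m\setminus U_{2m}$. Taking expectations gives
$$\rho_m-\rho_{2m}\le2(2d)^d\,m^{1-\alpha d}.$$
Now sum over $m=k,2k,4k,\dots$ ∎

When $d=\alpha=1$, this argument says nothing.

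## III. Critical Clusters on the Line

From now on $d=\alpha=1$ and $0<p<1$.

### A. *Blocks and Gaps*

A *gap* of a set is the interval between two consecutive points, and its length is their distance. The $v$-blocks are separated by the gaps longer than $v$. For integers $u\le v$, let $\nu(u,v)$ be the number of $v$-blocks of $U_u$ per unit length, and define
$$f(u,v)=v\,\nu(u,v),\qquad f_k=f(k,k).$$
So $f_k$ measures how often $U_k$ has a gap too long to cross at stage $k$.

**LEMMA 2:** *Let $u\le v$. Read $U_u$ from a typical $v$-block, that is, under its Palm law. The shapes of successive $v$-blocks are i.i.d., the gaps between them are i.i.d., and these two sequences are independent. Let $w$ be the size of a block and $W=\rho_u/\nu(u,v)$ its mean. For every integer $s\ge0$:*

(*i*) $\Pr(w\le s)\le s/W$;

(*ii*) $\mathbb E[w;\,w>2s]\le2We^{-s/W}$;

(*iii*) *the largest number of successive blocks, counted from a given one, whose total size is at most $s$ has mean at most $s/W$.*

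A cluster with size in $[k,2k)$ is a single $k$-block of $U_k$, since every such block has at least $k$ sites. Part (i) therefore gives
$$\rho_k-\rho_{2k}\le \nu(k,k)\cdot2k\cdot\frac{2k}{W}=\frac{4f_k^2}{\rho_k}.\tag{1}$$
The square reflects the need for two gaps.

### B. *The Range of Dependence*

Section IB bounds the range of dependence of $U_k$ by $k^3$. We need a bound close to $k$. Let $U_k^J\subseteq U_k$ be the set obtained when all sites outside an interval $J$ are closed.

**LEMMA 3:** *Let $k$ be large, $t=\log k$, and $J_x=[x-kt^3,x+kt^3]$. Uniformly in $p$,*
$$\Pr\big(x\in U_k\setminus U_k^{J_x}\big)\le k^{-10}.$$

The indicators of $x\in U_k$ and $y\in U_k$ thus have covariance at most $2k^{-10}$ when $|x-y|>2kt^3$. By Chebyshev's inequality, for every interval $I$,
$$\Pr\Big(\big||U_k\cap I|-\rho_k|I|\big|\ge\varepsilon|I|\Big)\le\frac1{\varepsilon^2}\Big(\frac{5k(\log k)^3}{|I|}+2k^{-10}\Big).\tag{2}$$

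### C. *The Critical Cluster Size*

**THEOREM 2:** *Let $d=\alpha=1$. For all large $k$,*
$$\frac{c}{\sqrt{\log k}\,\log\log k}\le\rho_k(p_c)\le\frac{C\log\log k}{\sqrt{\log k}}.$$

*The Reasons behind the Theorem.*—This paragraph is informal. Let $\rho$ be the current density and $f$ the current frequency of gaps. By (1), a density of about $f^2/\rho$ is lost each time $k$ doubles. A deleted cluster with $k$ sites occupies a length of about $k/\rho$, and it leaves behind a gap of that length. At this larger scale, the frequency of gaps is about
$$f'=f^2/\rho^2 .$$
The map has a stable fixed point at $0$ and an unstable one at $\rho^2$.

If $f$ is well below $\rho^2$, gaps die out and $\theta>0$. If $f$ is well above it, the density collapses, and it does so for slightly larger $p$ too. Neither can happen at $p_c$. Hence $f\approx\rho^2$, each doubling of $k$ costs about $\rho^3$, and $\rho^{-2}$ grows like $\log k$.

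## IV. Related Literature

The closest work is Ménard and Singh (2016). They define the model and prove that $0<p_c<1$ on $\mathbb Z^d$ by multiscale arguments. They also observe that cluster sizes strictly decrease along a chain of influence. Lemma 3 combines that observation with independence. Cirigliano et al. (2022) study versions of the model on random networks, by analytic approximation and simulation.

Our pruning belongs to a familiar family of renormalization schemes. These remove the weakest feature first and, in one dimension, preserve independence. Examples are the strong-disorder renormalization of Fisher (1995) and the procedure of Bolthausen, Caravenna, and de Tilière (2009), which merges and erases charges in a polymer model. The independence statement in Lemma 2 is of this type.

The inequalities in Lemma 2 are standard consequences of the property "new better than used in expectation" from reliability theory (Barlow and Proschan 1975). What we use is that pruning preserves this property.

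For Bernoulli bond percolation on quasi-transitive graphs with $p_c<1$, a recent preprint proves that there is no infinite cluster at criticality (OpenAI 2026). That result does not cover the present model, whose connections have unbounded range and depend on the clusters already formed.

## V. Concluding Discussion

The argument for a jump given in the introduction fails because critical clusters slowly become sparse. Each scale adds a few more holes to them, and their density tends to zero. The decline would be hard to see numerically: raising $k$ from $10^3$ to $10^{12}$ only halves $(\log k)^{-1/2}$.

Two finer questions remain. We have not determined the power of $\log\log k$ in Theorem 2. We also have no matching lower bound for $\theta(p)$ as $p$ decreases to $p_c$, where Corollary 1 gives only an upper bound.

## Appendix: Proofs

### A. *The Three Lemmas*

**Proof of Lemma 1.** Distinct clusters of size at least $k$ are more than $k^\alpha$ apart. So each $k$-block $B$ of $U_k$ lies in one cluster $A$.

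Suppose $|B|\le k$ and $B\ne A$. Then $\operatorname{dist}(B,A\setminus B)>k^\alpha\ge|B|^\alpha$. Splitting $A$ into $B$ and $A\setminus B$ gives a finer admissible partition, which is impossible. Hence a block with at most $k$ sites is an entire cluster, and has exactly $k$ sites.

Conversely, a cluster of size $k$ is a union of such blocks, so it is a single block. ∎

On the line we will use the following consequence.

**Isolation.** *Let $u\le v$. If $S\subseteq U_u$ has at most $v$ sites and is more than $v$ away from $U_u\setminus S$, then $S\cap U_{v+1}=\emptyset$.*

Indeed, $S\cap U_v$ is a union of $v$-blocks of $U_v$ with at most $v$ sites each.

**Proof of Lemma 2.** We prove by induction the independence statement together with
$$\mathbb E[w-s\mid w>s]\le W\qquad\text{for all integers }s\ge0.\tag{3}$$
For $u=v=1$, blocks are runs of open sites. Their sizes are geometric, and both statements hold.

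Every other case is reached by the two operations below. Block sizes and gaps have unbounded support throughout, because long open and closed runs occur. So neither operation exhausts the sequence.

*Passing from $v$-blocks to $(v+1)$-blocks of the same set.* This closes the gaps of length $v+1$. Each gap is closed independently, with some probability $b<1$. The new blocks are i.i.d. concatenations of a geometric number of old ones, independent of the remaining gaps. Their mean size is $W/(1-b)$.

Given that a new block has more than $s$ sites, consider the old block containing its $(s+1)$st site. By (3), that block contributes on average at most $W$ sites beyond the first $s$. Later old blocks contribute $bW/(1-b)$ on average. The total is at most $W/(1-b)$, so (3) is preserved.

*Passing from the $u$-blocks of $U_u$ to those of $U_{u+1}$.* This deletes the blocks of size $u$. The survivors are i.i.d. with the conditional law. The new gaps consist of old gaps and deleted blocks, so they are i.i.d. and independent of the survivors' shapes.

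The new mean $W'$ is at least $W$. For $s\ge u$, the left side of (3) is unchanged. For $s<u$, it equals $W'-s$. Again (3) is preserved.

Now put $T(s)=\mathbb E(w-s)^+$. By (3),
$$W-s\le T(s)\le W\Pr(w>s),$$
which gives (i). Next,
$$T(s)-T(s+1)=\Pr(w>s)\ge T(s)/W,$$
so $T(s)\le We^{-s/W}$. Since $w\le2(w-s)$ when $w>2s$, this gives (ii).

Finally, let $M$ be the count in (iii). By (3), the first $M+1$ blocks exceed total size $s$ by at most $W$ on average. Wald's identity gives $(\mathbb EM+1)W\le s+W$. ∎

**Proof of Lemma 3.** Write $J=J_x$, $V_i=U_i^J$ and $s=\lceil t\rceil$. Call the configuration *bad* if, for some power of two $j\le k$, there are $s$ consecutive $j$-blocks of $U_j$ with strictly monotone sizes, the leftmost starting in $J$. By Lemma 2, the probability of this is at most
$$(1+\log_2k)\,|J|\cdot\frac2{s!}\le k^{-10}$$
for large $k$. Assume that the configuration is not bad.

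Let $j\le k$ be a power of two, and put $b_j=2j\log_2(2j)+2j$. Suppose that $U_j$ and $V_j$ agree on an interval $H\subseteq J$. We claim that, for $j<i\le2j$, the sets $U_i$ and $V_i$ agree at every site more than $(s+1)b_j$ away from the complement of $H$.

Suppose instead that such a site $y_0$ lies in $U_i\setminus V_i$. Then $y_0\in V_j$. Its cluster $B_0$ in the restricted configuration has size $w_0\in[j,i)$, and so is a single $j$-block of $V_j$. By the diameter bound, the $2j$-neighborhood of $B_0$ lies within $b_j$ of $y_0$, hence in $H$. Thus $B_0$ is also a $j$-block of $U_j$.

The set $B_0$ is a $w_0$-block of $V_{w_0}$. It cannot be a $w_0$-block of $U_{w_0}$, since it would then be deleted, whereas $y_0\in U_i$. So there is a site $y_1\in U_{w_0}\setminus V_{w_0}$ within distance $w_0<2j$ of $B_0$.

Repeat the argument with $(y_1,w_0)$ in place of $(y_0,i)$. This gives a $j$-block $B_1$ of $U_j$ with size $w_1<w_0$. It is adjacent to $B_0$, since an intervening $j$-block would put them more than $2j$ apart.

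Each repetition moves by at most $b_j$, so we can continue inside $H$ to obtain $B_0,\dots,B_{s-1}$. These blocks are distinct, hence consecutive in one direction, and their sizes strictly decrease. This contradiction proves the claim.

The sets $U_1$ and $V_1$ agree on $J$. Apply the claim for $j=1,2,4,\dots$ until stage $k$ is reached. The total margin lost is $O(kt^2)<kt^3$, so $U_k$ and $V_k$ agree at $x$. ∎

### B. *Theorem 1 on the Line*

The cases $p=0,1$ are trivial. All estimates below are uniform in $p\in(0,1)$. Let $N$ be large, and write
$$\ell=\lceil10\log_2N\rceil,\qquad r_i=\rho_{2^i},\qquad D_i=r_i-r_{i+1},\qquad\Delta_i=r_{i-\ell}-r_i .$$

*Step 1: A recursion.* Let $N/4\le i\le2N$, $k=2^i$ and $m=2^{i-\ell}$. Let $I$ be an interval with $k/2$ sites. Every gap of $U_k$ longer than $k$ contains at least $k/2$ translates of $I$. Therefore
$$f_k\le2\Pr(U_k\cap I=\emptyset).$$

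If $U_k\cap I$ is empty, then either $|U_m\cap I|<\rho_m|I|/2$ or $|(U_m\setminus U_k)\cap I|\ge\rho_m|I|/2$. Bound the first event by (2), using $k/m\ge N^{10}$. Bound the second by Markov's inequality. As $\rho_m\ge r_i$, we get
$$f_k\le\frac{4\Delta_i}{r_i}+\frac{CN^{-7}}{r_i^2}.$$
Substituting in (1) shows that, whenever $r_i\ge N^{-1/2}$,
$$D_i\le\frac{128\,\Delta_i^2}{r_i^3}+\frac12N^{-10}.\tag{4}$$

*Step 2: A range of scales with little loss.* Put $K^2=10\cdot2^{17}$ and $\varepsilon_N=K\ell/\sqrt N$. Suppose that $r_N\ge\varepsilon_N$.

The interval $[N/4,N/2]$ contains at least $N/(5\ell)$ nonoverlapping intervals of the form $[a-\ell,a]$. The sequence $r_i^{-2}$ is nondecreasing and is at most $\varepsilon_N^{-2}$ there. So for one such $a$,
$$r_a^{-2}-r_{a-\ell}^{-2}\le\frac5{K^2\ell}.$$
Write $r=r_a$. The display implies $r_{a-\ell}\le2r$. The left side is then at least $(r_{a-\ell}-r)/(2r^3)$, so
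$$r_{a-\ell}-r\le\kappa\ell,\qquad\text{where }\kappa=2^{-17}r^3/\ell^2.\tag{5}$$

*Step 3: Later losses decay.* We claim that, for $a\le i<2N$,
$$D_i\le x_i:=\kappa\,2^{-(i-a)/\ell}+N^{-10}.$$
Assume this for all indices in $[a,i)$. Then
$$r_i\ge r-2\ell\kappa-2N^{-9}\ge r/2\ge N^{-1/2}.$$

Now consider $\Delta_i=\sum_{h=i-\ell}^{i-1}D_h$. Each term with $h\ge a$ is at most $2x_i$. Terms with $h<a$ occur only if $i<a+\ell$, and by (5) they total at most $\kappa\ell\le2\ell x_i$. Hence $\Delta_i\le4\ell x_i$.

Since $x_i\le2\kappa$, inequality (4) gives
$$D_i\le\frac{2^{14}\ell^2x_i^2}{r^3}+\frac12N^{-10}\le x_i .$$
This proves the claim.

*Step 4: Conclusion.* For $i\ge N$ we have $i-a\ge N/2$, so $x_i\le2N^{-10}$. We have shown that
$$r_N\ge\varepsilon_N\quad\Longrightarrow\quad r_N-r_{2N}\le2N^{-9}.$$
As $\varepsilon_{2N}/\varepsilon_N\to1/\sqrt2$, it then follows that $r_{2N}\ge\varepsilon_{2N}$. We can therefore iterate, obtaining $r_N-\theta\le3N^{-9}$.

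If instead $r_N<\varepsilon_N$, then $r_N-\theta<\varepsilon_N$. In both cases $r_N-\theta\le C\log N/\sqrt N$. Monotonicity in $k$ completes the proof. ∎

### C. *Theorem 2*

The upper bound follows from Theorem 1 and $\theta(p_c)=0$. For the lower bound, we begin with a crude criterion for extinction.

**LEMMA 4:** *There is $k_0$, independent of $p$, such that $\theta(p)=0$ whenever $\rho_k(p)\le(\log k)^{-14}$ for some $k\ge k_0$.*

**Proof.** Let $t=\log k$, and divide $\mathbb Z$ into cells of $L=\lceil3kt^3\rceil$ sites. Call a cell *occupied* if it contains a site $x\in U_k^{J_x}$. This event depends only on the cell and its two neighbors. It forces those three cells to contain at least $k$ sites of $U_k$. By Markov's inequality, its probability is at most $10t^3\rho_k$.

Put $K=4L$, and let $J$ be the interval that Lemma 3 associates with the origin at scale $K$. It meets at most $10t^3$ cells. Outside an event of probability at most $2k^{-8}$, Lemma 3 gives both of the following:

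- if $0\in U_K$, then $0\in U_K^J$;
- every $x\in U_k\cap J$ lies in $U_k^{J_x}$.

In that case $0\in U_K$ implies that $J$ contains $K$ sites of $U_k$, and hence meets four occupied cells. Two of these have indices differing by at least three, and occupation of such cells is independent. Thus
$$\rho_K\le50t^6\,(10t^3\rho_k)^2+2k^{-8}\le(\log K)^{-14}.$$
Iterating gives $\theta=0$. ∎

From now on let $p=p_c$, which lies in $(0,1)$. We have $\rho_k\ge(\log k)^{-14}$ for every $k\ge k_0$. Otherwise the hypothesis of Lemma 4 would hold at some $p>p_c$, because $\rho_k$ is a polynomial.

Fix a large $k$, and put $t=\log k$ and $\rho=\rho_k$. All scales used below lie in $[k^{1/2},k^2]$. For $u$ in this range, the last observation and Theorem 1 give
$$t^{-15}\le\rho_u\le t^{-2/5}.\tag{6}$$
By (2), for every interval with $|I|\ge ut^{100}$,
$$\Pr\Big(\big||U_u\cap I|-\rho_u|I|\big|\ge\tfrac14\rho_u|I|\Big)\le t^{-60}.\tag{7}$$

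*Step 1: Gaps cannot be very frequent.* For $u\le v$, we claim that
$$f(u,v)\le\rho_u(\log t)^2.\tag{8}$$
Otherwise the $v$-blocks of $U_u$ have mean size $W<v/(\log t)^2$. By Isolation, those with at most $v$ sites are absent from $U_{v+1}$. Lemma 2(ii) then gives
$$\rho_{v+1}\le2\rho_u\,e^{-\lfloor v/2\rfloor/W}<t^{-15},$$
contradicting (6).

*Step 2: Empty space is concentrated at some scale.* Let $\gamma(u,L)$ be the density of sites strictly inside gaps of $U_u$ longer than $L$. For $u\le L\le ut^{101}$, we claim that
$$\gamma(u,L)\le2t^{-60}+C(\log t)\max_{L\le v\le ut^{101}}f(u,v).\tag{9}$$

Let $H=\lceil ut^{100}\rceil$. A gap of length $g>2H$ contains at least $g/2$ empty intervals of $H$ sites. By (7), such gaps cover density at most $2t^{-60}$.

The other gaps fall into $O(\log t)$ classes, with lengths in $(v,2v]$ for $v=L,2L,4L,\dots$ Each class covers density at most $2v\,\nu(u,v)=2f(u,v)$. This proves (9).

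*Step 3: The density varies slowly.* Suppose $|\log(j/k)|\le2(\log t)^3$. Put
$$D=\rho_j-\rho_{2j},\qquad h=\lfloor jt^{1/3}\rfloor,\qquad m=\lfloor j/t^{100}\rfloor .$$

If $x$ belongs to a cluster with size in $[j,2j)$ and diameter less than $h$, then $[x-h,x+h]$ contains at least $j$ sites of $U_m$. The expected number of such sites is $o(j)$ by (6). By (7), this event has probability at most $t^{-60}$.

The remaining clusters with size in $[j,2j)$ number at least $(D-t^{-60})/(2j)$ per unit length. They are $j$-blocks of $U_j$. Their spans are therefore disjoint and contain no site of $U_{2j}$. Each span has more than $h>2j$ sites. Using (8) and (9),
$$\frac{h\,(D-t^{-60})}{2j}\le\gamma(2j,2j)\le C\rho_{2j}(\log t)^3 .$$
Hence $D\le t^{-1/4}\rho_{2j}$. Multiplying over dyadic scales gives
$$0.9\rho\le\rho_u\le1.1\rho\qquad\text{whenever }|\log(u/k)|\le(\log t)^3.\tag{10}$$

*Step 4: Two gaps make a longer one.* Let $k\le u\le v\le k\exp((\log t)^{5/2})$, and suppose that $\varphi:=f(u,v)\ge\rho^2$. We claim that there are $u',v'$ with $v<u'\le v'\le vt^{102}$ and
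$$f(u',v')\ge\frac{c_0}{\log t}\min\{1,\varphi/\rho\}^2,\tag{11}$$
where $c_0>0$ is an absolute constant.

Put $L=\lfloor v/(20\rho)\rfloor$, and let $I$ be an interval of $L$ sites. Let $Y$ count the gaps of $U_u$ longer than $v$ whose left endpoint lies in $I$. Then
$$\mu:=\mathbb EY=\frac{\varphi L}v\ge\frac{\varphi}{21\rho}\ge t^{-16},\qquad Y\le\frac Lv+1\le t^{15}.$$

Let $G$ be the event that $|U_u\cap I|\le2\rho L$. Apply (7) and (10) to the larger set $U_{\lfloor u/t^{100}\rfloor}$. This gives $\Pr(G^c)\le t^{-60}$, and so $\mathbb E[Y;G]\ge\mu/2$.

On $G$, the $Y-1$ blocks between the first and last of these gaps have total size at most $2\rho L$. The blocks following the first gap are i.i.d. with the Palm law, whose mean size is $\rho_uL/\mu$. By Lemma 2(iii) and (10),
$$\mathbb E[Y;G]\le\Pr(Y\ge1)\,(1+3\mu).$$
Therefore
$$q:=\Pr(Y\ge1)\ge\frac{\mu}{2+6\mu}\ge c\min\{1,\varphi/\rho\}.$$

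Now take consecutive intervals $I_1,I_0,I_2$ with $2L$, $L$ and $2L$ sites. Consider three events:

- $I_1$ contains $v$ consecutive sites outside $U_u$;
- $I_2$ contains $v$ consecutive sites outside $U_u$;
- $I_1\cup I_0\cup I_2$ contains at most $v$ sites of $U_u$.

The first two each have probability at least $q$. The third has probability at least $1/2$, by Markov's inequality and (10). All three are decreasing events. By the inequality of Harris (1960), they occur together with probability at least $q^2/2$.

When they do, the sites of $U_u$ between the two empty runs number at most $v$. They are more than $v$ away from the rest of $U_u$. Isolation gives $I_0\cap U_{v+1}=\emptyset$. Hence
$$\gamma(v+1,L)\ge q^2/2 .$$
Since $q^2\ge c\rho^2\ge ct^{-30}$, inequality (9) yields (11) with $u'=v+1$.

*Step 5: Conclusion.* Suppose that $f_k\ge C_0\rho^2\log t$, where $C_0=\max\{1,2/c_0\}$. Apply (11) repeatedly, starting from $u=v=k$.

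While the current value $\varphi$ is below $\rho$, it at least doubles at each step. By (6), it reaches $\rho$ after $O(\log t)$ steps. One more step gives a value of at least $c_0/\log t$, which contradicts (8) and (6). The scales used are at most $k\exp(O((\log t)^2))$, so every application of (11) is allowed.

We conclude that $f_k\le C_0\rho_k^2\log\log k$ for all large $k$. With $r_i=\rho_{2^i}$, inequality (1) now gives
$$r_i-r_{i+1}\le Cr_i^3(\log i)^2 .$$
The upper bound shows that $r_i^2(\log i)^2\to0$. Hence, for large $i$,
$$r_{i+1}^{-2}-r_i^{-2}\le C(\log i)^2 .$$
Summing gives $r_N\ge c/(\sqrt N\log N)$. Monotonicity in $k$ completes the proof. ∎
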